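\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\sff}{\mathrm{I\!I}}
\DeclareMathOperator{\Hess}{Hess}

\title{Lens rigidity with unknown interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study travel time tomography in anisotropic media that are only piecewise smooth. We show that under a Herglotz condition the lens data of transmitted rays determines the metric and its interfaces up to isometry. The number, position and type of the interfaces are unknown, and no convexity is assumed of the competing medium. The jump across an interface may be in the metric or in derivatives of any order. The Herglotz condition asks that the wave speed does not drop when an interface is crossed inwards, and we show by an example that this cannot be omitted.
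\end{abstract}

\maketitle

\section{Introduction}

We consider the problem of recovering a layered body from the rays that pass through it. The body is a Riemannian manifold whose metric is smooth except along some hypersurfaces, where rays refract. For each ray we know where and in which direction it enters and exits, and how long it takes. Does this determine the metric and the hypersurfaces?

The question comes from seismology. Herglotz~\cite{H} and Wiechert and Zoeppritz~\cite{WZ} recovered a radial wave speed $c(r)$ for which $r/c(r)$ is increasing. Gerver and Markushevich~\cite{GM} treated more general radial speeds and described the loss of uniqueness caused by low velocity zones. For the linear problem with radial piecewise regular speeds, see~\cite{dHI}.

Without symmetry, the theory has been developed for metrics with no interfaces. Simple surfaces are determined by their boundary distances~\cite{PU}. In dimension three and higher, Stefanov, Uhlmann and Vasy proved local boundary rigidity at strictly convex boundary points, and deduced lens rigidity under a convex foliation condition~\cite{SUV16,SUV21}. Their work builds on the local inversion of the X-ray transform and the layer stripping argument of~\cite{UV}. Local and global results for smooth surfaces are given in a recent preprint of Stefanov~\cite{S}. For the linear problem with metrics of finite smoothness we refer to~\cite{IK,KMS}.

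Discontinuous media without symmetry have been studied with the richer data of wave equations; see~\cite{KP,CHKU19}. Closest to our setting are the papers of Caday, de Hoop, Katsnelson and Uhlmann~\cite{CHKU21} and of Stefanov, Uhlmann and Vasy~\cite{SUVtr}. They recover piecewise smooth isotropic elastic wave speeds from wave measurements, under foliation conditions in which the interfaces are leaves. The idea of moving ray data across a known interface and then applying a local rigidity theorem is taken from these papers.

We prove lens rigidity for piecewise smooth anisotropic metrics with unknown interfaces, using travel times and directions alone. We are not aware of an earlier result of this kind. The analytic input is the local theorem of~\cite{SUV21}, and our contribution is geometric. The main new point is the detection of interfaces. There are no reflections in our data, and a weak interface need not bend rays at all. The local theorem also cannot be applied at the point where layer stripping first touches an interface of the competing medium. We get around this by sweeping with a family of paraboloids until an open piece of that interface is exposed.

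Our result requires the interfaces of one of the two media to be convex. We do not solve the problem for general interfaces.

\subsection{Outline}

We formulate the problem in section~\ref{sec:problem} and state the results in section~\ref{sec:results}. Section~\ref{sec:phys} relates the assumptions to seismology. In section~\ref{sec:cross} we extend an isometry across one convex hypersurface. In section~\ref{sec:strip} we detect the interfaces and prove the main theorem. Section~\ref{sec:slow} contains the counterexample.

\section{The travel time problem}
\label{sec:problem}

Let $M$ be a compact connected manifold of dimension $n\geq2$ with nonempty boundary. Let $\Sigma$ be a compact smooth hypersurface without boundary in the interior of~$M$. It may be empty or disconnected. Let $g$ be a Riemannian metric on $M\setminus\Sigma$ which locally extends to a smooth Riemannian metric from either side of~$\Sigma$.

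Near a point of $\Sigma$, the normal geodesics on the two sides give coordinates $(r,y)$ in which
\begin{equation}
\label{eq:normal}
g=\der r^2+h(r,y).
\end{equation}
Here $h$ is smooth up to $r=0$ from each side. We give $M$ the smooth structure in which these coordinates are charts.

\begin{definition}
\label{def:layered}
The triple $(M,\Sigma,g)$ is a \emph{layered manifold} if no point of $\Sigma$ has a neighborhood in which $h$ is smooth.
\end{definition}

The condition only says that $\Sigma$ is the singular support of the metric. The order of the jump may vary along $\Sigma$, and at some points all derivatives of $h$ may be continuous.

A \emph{local isometry} from an open subset $U$ of a layered manifold $M$ to a layered manifold $\tilde M$ is a local diffeomorphism $F$ such that $F^{-1}(\tilde\Sigma)=\Sigma\cap U$, $F^{-1}(\partial\tilde M)=\partial M\cap U$, and $F^*\tilde g=g$ outside $\Sigma$. An \emph{isometry} is a bijective local isometry.

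If a curve $\gamma$ meets a hypersurface, its \emph{tangential momentum} is the restriction of $g(\dot\gamma,\cdot)$ to the tangent space of the hypersurface. A \emph{ray} is a continuous unit speed curve which is a geodesic outside $\Sigma$ and meets $\Sigma$ finitely many times, always transversally. At each such meeting, other than at an endpoint, it passes to the other side and keeps its tangential momentum. This is Snell's law. A ray may meet $\partial M$ only at its endpoints, and only transversally. A ray is determined by its initial velocity and length, and a reversed ray is a ray.

The \emph{lens data} of $M$ is the set of all $(x,\xi,y,\eta,T)$ for which there is a ray of length $T$ from $x\in\partial M$ to $y\in\partial M$ with tangential momenta $\xi$ at $x$ and $\eta$ at $y$. Whenever we compare lens data, the boundaries of the two manifolds are identified.

\begin{problem}
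\label{prob:main}
If two layered manifolds have the same lens data, is there an isometry between them that fixes the boundary?
\end{problem}

The answer is negative in general, already for smooth radial metrics. We will use the following version of the classical assumption.

\begin{definition}
\label{def:herglotz}
A layered manifold satisfies the \emph{Herglotz condition} outside a compact set $Z$ if there are a continuous function $\rho\colon M\to[0,1]$ with $\rho^{-1}(0)=Z$ and $\rho^{-1}(1)=\partial M$, and numbers $0=a_0<\dots<a_m=1$, with the following properties.
\begin{enumerate}
\item[(H1)] On each \emph{layer} $L_j=\rho^{-1}([a_{j-1},a_j])\setminus Z$ the function $\rho$ is smooth and has no critical points. For $0<j<m$, the set $\rho^{-1}(a_j)$ is a smooth hypersurface with $L_j$ on one side and $L_{j+1}$ on the other. These hypersurfaces contain $\Sigma\setminus Z$.
\item[(H2)] In each layer, including its boundary, $\Hess\rho$ is positive definite on $\ker\der\rho$.
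\item[(H3)] At each point of $\Sigma\setminus Z$ we have $g^-\leq g^+$ on $T\Sigma$.
\end{enumerate}
Here $g^+$ is the limit of $g$ from the \emph{upper} side, where $\rho$ is larger, and $g^-$ is the limit from the \emph{lower} side.
\end{definition}

\subsection{Results}
\label{sec:results}

Our main answer to problem~\ref{prob:main} is the following.

\begin{quote}
{\bfseries Theorem~\ref{thm:main}:}
Let $M$ and $\tilde M$ be layered manifolds of dimension $n\geq3$ with the same lens data. Suppose $M$ satisfies the Herglotz condition outside $Z$. Then there is an isometry from $M\setminus Z$ onto an open subset of $\tilde M$ that fixes the boundary. If $Z$ is a point, it extends to an isometry $M\to\tilde M$.
\end{quote}

Nothing is assumed about the topology of $\tilde M$, the shape of its interfaces or the sign of its jumps. The dimension is restricted only through theorem~\ref{thm:local}. The two-dimensional version of that theorem is proved in the preprint~\cite{S}, and with it our proof also covers $n=2$.

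For isotropic wave speeds in a Euclidean domain the isometry is the identity; see corollary~\ref{cor:isotropic}. We also show that convexity alone is not enough.

\begin{quote}
{\bfseries Theorem~\ref{thm:slow}:}
In every dimension $n\geq2$ there are two nonisometric layered balls with the same lens data which both satisfy (H1) and (H2) with $Z$ a point.
\end{quote}

\section{Physical discussion}
\label{sec:phys}

Let $M$ be a Euclidean ball with $g=c^{-2}\der x^2$, where $c$ is smooth in concentric shells but need not be radial. Let $\rho$ be a multiple of $r=\abs x$. Then (H2) reads $\partial_r(r/c)>0$, and (H3) says that the speed below an interface is at least the speed above it. Together they say that $r/c$ increases with $r$, jumps included. Definition~\ref{def:herglotz} also allows aspherical interfaces and elliptic anisotropy.

The speed increases downwards across the Moho and the discontinuities near the depths of 410 and 660 kilometres. At the boundary of the core the speed of pressure waves drops, so (H3) fails there. This is why we allow a general set $Z$: the theorem applies to the part of a model that lies above a core of arbitrary structure.

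Lens data contains later arrivals as well as first ones. We assume that the transmitted rays have been told apart from reflected ones. Amplitudes are not used.

\section{Crossing a convex hypersurface}
\label{sec:cross}

We rely on the following result.

\begin{theorem}[{\cite[Theorem~1.1]{SUV21}}]
\label{thm:local}
Let $g$ and $\tilde g$ be smooth metrics on a manifold $N$ with boundary, $\dim N\geq3$. Suppose that $\partial N$ is strictly convex at $p$ for both metrics, and that their distance functions agree on $\partial N\times\partial N$ near $(p,p)$. Then $g=\psi^*\tilde g$ near $p$ for a diffeomorphism $\psi$ between neighborhoods of $p$ that fixes the boundary.
\end{theorem}

Convexity for the second metric follows from the data.

\begin{lemma}
\label{lma:chords}
Let $N$ and $\tilde N$ be smooth Riemannian manifolds with boundary, of dimension $n\geq3$. Let $\partial N$ be strictly convex at $p$, and let $F$ be a diffeomorphism from a neighborhood of $p$ in $\partial N$ to an open subset of $\partial\tilde N$. Suppose that for all distinct $x,y\in\partial N$ near $p$ there is a geodesic in $\tilde N$ from $F(x)$ to $F(y)$ of length $d(x,y)$. Then $\partial\tilde N$ is strictly convex at $F(p)$, and $F$ extends to an isometry between neighborhoods of $p$ and $F(p)$.
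\end{lemma}

\begin{proof}
Identify the boundaries by $F$ and extend $\tilde N$ smoothly across its boundary. Short geodesics minimize length. Thus $\tilde d(x,y)=d(x,y)$ for boundary points near $p$, whether $\tilde d$ is measured in $\tilde N$ or in the extension. Letting $y\to x$ shows that the induced metrics on the boundary agree.

Let $\sigma$ be the geodesic of the boundary that starts at $p$ with unit velocity $v$. The standard comparison of an arc with its chord gives
\[
d(\sigma(0),\sigma(s))=s-\tfrac1{24}\sff(v,v)^2s^3+O(s^4),
\]
and similarly in the extension of $\tilde N$. Hence the second fundamental forms satisfy $\widetilde{\sff}(v,v)^2=\sff(v,v)^2>0$.

Let $\tilde r$ be the distance to the boundary in $\tilde N$. On the geodesic from $\sigma(0)$ to $\sigma(s)$ it is nonnegative and vanishes at the ends, so its second derivative is nonpositive somewhere. Letting $s\to0$ gives $\widetilde{\sff}(v,v)=-\Hess\tilde r(v,v)\geq0$. Thus $\partial\tilde N$ is strictly convex at $p$, and theorem~\ref{thm:local} applies after we identify collars of the two boundaries.
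\end{proof}

From here to the end of section~\ref{sec:strip}, $M$ and $\tilde M$ are layered manifolds of dimension $n\geq3$ with the same lens data.

We call a unit vector on $M$ and a unit vector on $\tilde M$ \emph{matched} if they are the initial velocities of two rays that have equal length and end at the same boundary point with the same tangential momentum.

Consider a hypersurface whose sides have been named upper and lower, with one-sided metrics $g^+$ and $g^-$. We call it \emph{convex from both sides} if its lower side is strictly convex for smooth extensions of both $g^+$ and $g^-$. By (H2), the positive level sets of $\rho$ in the interior have this property. A geodesic that leaves such a hypersurface upwards does not return to it while it stays in a small neighborhood.

\begin{lemma}
\label{lma:cross}
Let $S$ and $\tilde S$ be hypersurfaces through interior points $p\in M$ and $\tilde p\in\tilde M$, with $\Sigma\subset S$ near $p$ and $\tilde\Sigma\subset\tilde S$ near $\tilde p$. Let $F$ be a smooth Riemannian isometry between their closed upper sides near these points, with $F(p)=\tilde p$. Suppose that near $p$
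\begin{enumerate}
\item[(a)] $S$ is convex from both sides and $g^-\leq g^+$ on $TS$, and
\item[(b)] every unit vector $v$ on $S$ that points transversally upwards is matched with $\der F(v)$.
\end{enumerate}
Then $F$ extends to a local isometry in a neighborhood of $p$. In particular, $p\in\Sigma$ if and only if $\tilde p\in\tilde\Sigma$.
\end{lemma}

\begin{proof}
Take distinct $x,y\in S$ near $p$ and join them by the short geodesic on the lower side. Let $\ell$ be its length, and let $\xi$ and $\eta$ be its tangential momenta at $x$ and $y$. The geodesic is transversal to $S$ by strict convexity. The inequality in (a) is reversed for covectors, so
\[
\abs{\xi}_{g^+}\leq\abs{\xi}_{g^-}<1
\quad\text{and}\quad
\abs{\eta}_{g^+}\leq\abs{\eta}_{g^-}<1.
\]
Hence there are transversal upward unit vectors $v$ at $x$ and $w$ at $y$ with tangential momenta $-\xi$ and $\eta$. Let $\alpha,\tilde\alpha$ be the rays given by (b) for $v$, and let $\beta,\tilde\beta$ be those for $w$.

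The reverse of $\alpha$, the short geodesic and $\beta$ together form a ray between boundary points of $M$. There is a ray in $\tilde M$ with the same lens data. A ray is determined by its data at either end, so this ray begins with the reverse of $\tilde\alpha$ and ends with $\tilde\beta$. The part in between has length $\ell$, goes from $F(x)$ to $F(y)$, and starts into the lower side of $\tilde S$.

When this part first returns to $\tilde S$, it does so transversally. At a point of $\tilde\Sigma$ this is part of the definition of a ray. At other points the metric is smooth and $\tilde S$ is strictly convex, because the upper sides are isometric. The ray then passes to the upper side, and it cannot return to $\tilde S$ within time $\ell$ if $\ell$ is small. Therefore the middle part is a single geodesic on the lower side.

By lemma~\ref{lma:chords}, $F|_S$ extends to an isometry between the lower sides near $p$ and $\tilde p$. The combined map takes the normal coordinates~\eqref{eq:normal} of $S$ to those of $\tilde S$ and identifies $h$ with $\tilde h$. It is thus a diffeomorphism, and by definition~\ref{def:layered} it takes $\Sigma$ onto $\tilde\Sigma$ locally.
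\end{proof}

The lemma does not use the Herglotz condition, so it can also be applied with $M$ and $\tilde M$ interchanged. We need one more elementary fact.

\begin{lemma}
\label{lma:boundary}
Let $U$ be one open side of a smooth hypersurface $S$ near a point $p$ of a smooth Riemannian manifold. Let $F$ be a local isometry from $U$ to a smooth Riemannian manifold, and suppose $F$ has a limit at $p$. Then near $p$ the map $F$ extends to a smooth isometry from $U\cup S$ onto a closed side of a smooth hypersurface.
\end{lemma}

\begin{proof}
In coordinates the first derivatives of $F$ are bounded, and
\[
\partial_i\partial_jF^k=\Gamma_{ij}^l\,\partial_lF^k-\tilde\Gamma^k_{ab}(F)\,\partial_iF^a\partial_jF^b.
\]
By induction all derivatives are bounded, so $F$ is smooth up to $S$. Its differential at $p$ is a linear isometry, and the inverse function theorem gives the claim.
\end{proof}

\section{Layer stripping}
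\label{sec:strip}

We now assume that $M$ satisfies the Herglotz condition outside $Z$. We write $M_t=\{\rho>t\}$.

\subsection{Rising rays}

\begin{lemma}
\label{lma:rise}
Let $v$ be a unit vector at an interior point of $M$ outside $Z$. Suppose either that $v$ points transversally to the upper side of a level set of $\rho$, or that it is tangent to a level set in the interior of a layer. Then $v$ is the initial velocity of a ray that ends on $\partial M$, and $\rho$ is strictly increasing along this ray.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic with initial velocity $v$, and let $f=\rho\circ\gamma$. By (H2) we have $f''>0$ wherever $f'=0$. Hence $f'>0$ at all positive times for which $\gamma$ is in its layer, including the time when it reaches the top.

The part of the layer where $\rho\geq f(0)$ is compact. For large $C$ the function $e^{C\rho}$ has positive definite Hessian there, so $\gamma$ reaches the top in finite time. If this happens on $\Sigma$, the tangential momentum satisfies $\abs\eta_{g^+}\leq\abs\eta_{g^-}<1$ by (H3). The ray thus continues transversally into the next layer. There are finitely many layers.
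\end{proof}

Let $0\leq t<1$. We call a local isometry $F\colon M_t\to\tilde M$ \emph{admissible} if it fixes the boundary.

\begin{lemma}
\label{lma:unique}
There is at most one admissible map on $M_t$, and it is injective.
\end{lemma}

\begin{proof}
Every interior point of $M_t$ is joined to $\partial M$ by a ray $\gamma$ in $M_t$. Then $F\circ\gamma$ is the ray of $\tilde M$ with the same length and the same data at the boundary. This proves uniqueness.

Suppose $F(p)=F(q)$ with $p\neq q$. Since $F$ is a local diffeomorphism, we can move the points so that both are in the interiors of layers. The closed half-spaces $\{\der\rho\geq0\}$ at $p$ and $q$ are mapped to two closed half-spaces of $T_{F(p)}\tilde M$, and these contain a common unit vector. Lemma~\ref{lma:rise} gives rays from $p$ and $q$ to $\partial M$ whose images start with this vector. The images coincide. The two rays therefore have the same length and the same final velocity, so $p=q$, a contradiction.
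\end{proof}

\subsection{Detecting interfaces}

In this subsection $0<t<1$, $F$ is admissible on $M_t$, and $S=\rho^{-1}(t)$. The map $F$ does not increase lengths and $\tilde M$ is compact, so $F$ extends continuously to $S$.

Take $p\in S$ and let $\tilde p=F(p)$. A small open upper half-neighborhood $U$ of $p$ is connected and does not meet $\Sigma$. Thus $F(U)$ does not meet $\tilde\Sigma$, and if $\tilde p\in\tilde\Sigma$, it lies on one side of $\tilde\Sigma$. Let $\hat g$ be a smooth extension of the metric on that side to a full neighborhood of $\tilde p$. If $\tilde p\notin\tilde\Sigma$, let $\hat g=\tilde g$, extended across $\partial\tilde M$ if necessary. By lemma~\ref{lma:boundary}, $F$ is smooth up to $S$ and takes a neighborhood of $p$ in $S$ to a hypersurface $\tilde S$.

The point $\tilde p$ is in the interior of $\tilde M$. Indeed, $\partial\tilde M$ is strictly convex by lemma~\ref{lma:chords} applied to short rays. A geodesic of $g^+$ tangent to $S$ at $p$ lies in $U$ for small nonzero times. Its image is a geodesic in $\tilde M$ that passes through $\tilde p$, which is impossible at a strictly convex boundary point.

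The hypersurfaces $\tilde\Sigma$ and $\tilde S$ could still touch without coinciding, and then lemma~\ref{lma:cross} would not apply. The next lemma is the main step in excluding this.

\begin{lemma}
\label{lma:detect}
If $p\in S\setminus\Sigma$, then $F(p)\notin\tilde\Sigma$.
\end{lemma}

\begin{proof}
Suppose $\tilde p\in\tilde\Sigma$. We will extend $G=F^{-1}$ to a full side of $\tilde\Sigma$ near $\tilde p$ and then cross $\tilde\Sigma$.

\emph{Step 1: Paraboloids.}
Take normal coordinates $(x,z)\in\R^{n-1}\times\R$ of $\hat g$ at $\tilde p$, with the $z$-axis normal to $\tilde S$ and pointing away from $F(U)$. Thus $z$ is depth, and upper sides will be those with smaller $z$. Near the origin $F(U)=\{z<a(x)\}$ for a smooth function $a$. Since $\tilde\Sigma$ does not meet this set, it is a graph $z=b(x)$ with $b\geq a$. Both functions vanish at $0$ together with their gradients, and $\hat g=\tilde g$ on $\{z<b(x)\}$. By strict convexity there is $\kappa>0$ with
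\[
D^2b(0)\geq D^2a(0)\geq4\kappa I.
\]
Let $B=\{\abs x\leq R,\ \abs z\leq R\}$, and for $\abs y\leq R$ define
\[
P_y(x)=b(y)+\nabla b(y)\cdot(x-y)+\tfrac\kappa2\abs{x-y}^2.
\]
We choose $R$ so small that the following hold.
\begin{enumerate}
\item[(i)] For $\abs x\leq R$ we have $D^2a\geq3\kappa I$, $D^2b\geq3\kappa I$, $b<R$ and $P_y>-R$.
\item[(ii)] Every $\hat g$-geodesic in $B$ reaches $\partial B$. For each $y$, the $\hat g$-Hessian of $P_y(x)-z$ is positive definite on the tangent spaces of its level sets in $B$.
\item[(iii)] Every curve that starts in $G(B\cap\{z<a\})$ and is no longer than a vertical segment of $B$ stays in a fixed compact neighborhood of $p$ that is disjoint from $\Sigma\cup\partial M$.
\end{enumerate}
Property (ii) can be arranged because the Christoffel symbols vanish at the origin.

By (i) we have $P_y\leq b$, with equality at $x=y$. We also have $P_0<a$ on $\abs x=R$. Fix $\delta>0$ so that $P_y<a$ on $\abs x=R$ whenever $\abs y<\delta$. For such $y$ the set
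\[
E_y=\partial B\cap\{z\leq P_y(x)\}
\]
is a compact subset of $\{z<a\}$. Thus $\rho\circ G\geq t+c_y$ on $E_y$ for some $c_y>0$. For $s\geq0$ let
\[
\Omega_{y,s}=B\cap\{z<\max(a(x),P_y(x)-s)\}.
\]
These sets and their pairwise intersections are connected, so extensions of $G$ to them as local isometries agree where both are defined. By (iii), such extensions take values where $g$ is smooth.

\emph{Step 2: Matching.}
Suppose $G$ has been extended to $\Omega_{y,s}$. Let $q$ be a point of $B$ on the graph $z=P_y(x)-s$, and assume that either $q\in\{z\geq a\}$ or $\rho(G(q))<t+c_y$. Let $v$ be a unit vector at $q$ that points transversally to the upper side of the graph. By lemma~\ref{lma:boundary}, $\der G(v)$ is defined. We claim that $\der G(v)$ and $v$ are matched.

By (ii), the geodesic $\tilde\gamma$ with initial velocity $v$ stays in $\{z<P_y(x)-s\}$ until it reaches $E_y$. On this set $\hat g=\tilde g$ and $G$ is defined. At the end of $\tilde\gamma$ we have $\rho\circ G\geq t+c_y$. If $\tilde\gamma$ meets $\{z\geq a\}$, then $\rho\circ G=t$ at the last time it does so. If it does not, then $\rho\circ G<t+c_y$ at the start.

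In both cases there is a time at which $\tilde\gamma$ is in $\{z<a\}$ and $\rho\circ G\circ\tilde\gamma$ has positive derivative. By lemma~\ref{lma:rise}, the geodesic $G\circ\tilde\gamma$ continues from there to $\partial M$ as a ray in $M_t$. Its image under $F$ continues $\tilde\gamma$. This proves the claim.

\emph{Step 3: Sweeping.}
Fix $\abs y<\delta$. For large $s$ we have $\Omega_{y,s}=B\cap\{z<a\}$. Let $s_0\geq0$ be the infimum of those $s>0$ for which $G$ extends to $\Omega_{y,s}$. Then $G$ extends to $\Omega_{y,s_0}$. Suppose $s_0>0$.

The part of the graph $z=P_y(x)-s_0$ on which $z\geq a(x)$ is a compact subset of the interior of $B$. It is disjoint from $\tilde\Sigma$, because $P_y\leq b$. At each of its points we apply lemma~\ref{lma:cross} to this graph, with $M$ and $\tilde M$ interchanged. Hypothesis (a) follows from (ii), and hypothesis (b) follows from step~2.

We obtain extensions of $G$ to neighborhoods of the form
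\[
\{\abs{x-x_0}<\eps,\ \abs{z-P_y(x)+s_0}<\eps\}.
\]
A nonempty intersection of two of them, or of one of them with $\Omega_{y,s_0}$, is connected and meets the upper side of the graph. The extensions are therefore compatible. By compactness, $G$ extends to $\Omega_{y,s}$ for some $s<s_0$. This is a contradiction, so $s_0=0$.

\emph{Step 4: Crossing the interface.}
Since $P_y(y)=b(y)$, the sets $\Omega_{y,0}$ with $\abs y<\delta$ cover $B\cap\{\abs x<\delta,\ z<b(x)\}$. Thus $G$ is defined on the whole upper side of $\tilde\Sigma$ near $\tilde p$. By lemma~\ref{lma:boundary} it extends smoothly to $\tilde\Sigma$ and takes it to a hypersurface $S'$ through $p$.

The metric $g$ is smooth near $p$ and $D^2b(0)>0$, so $S'$ satisfies hypothesis (a) of lemma~\ref{lma:cross}. The graphs of $b$ and $P_y$ are tangent at $(y,b(y))$, and this point lies in $\{z\geq a\}$. Hence step~2 with $s=0$ gives hypothesis (b). Lemma~\ref{lma:cross}, applied to $S'$, $\tilde\Sigma$ and $G^{-1}$, now shows that $p\in\Sigma$. This contradicts our assumption.
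\end{proof}

\begin{lemma}
\label{lma:step}
The map $F$ extends to an admissible map on $M_{t'}$ for some $t'<t$.
\end{lemma}

\begin{proof}
At every $p\in S$, hypothesis (a) of lemma~\ref{lma:cross} holds by (H2) and (H3). Hypothesis (b) holds by lemma~\ref{lma:rise}, because $F$ takes rays in $M_t$ to rays. We also have $\Sigma\subset S$ near $p$. It remains to see that $\tilde\Sigma\subset\tilde S$ near $F(p)$.

If $F(p)\notin\tilde\Sigma$, this is trivial. Lemma~\ref{lma:cross} then applies and gives $p\notin\Sigma$. It follows that $F(S\cap\Sigma)\subset\tilde\Sigma$.

If $F(p)\in\tilde\Sigma$, then $p\in\Sigma$ by lemma~\ref{lma:detect}. The hypersurfaces $\Sigma$ and $S$ then coincide near $p$, so $\tilde S\subset\tilde\Sigma$ near $F(p)$. Both are hypersurfaces, so they coincide there.

Thus $F$ extends across $S$ near each point. Every such extension takes the downward normal geodesic from $x\in S$ to the downward normal geodesic from $F(x)$. The extensions therefore agree on a collar of the compact set $S$.
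\end{proof}

\subsection{Uniqueness}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $M$ and $\tilde M$ be layered manifolds of dimension $n\geq3$ with the same lens data. Suppose $M$ satisfies the Herglotz condition outside $Z$. Then there is an isometry from $M\setminus Z$ onto an open subset of $\tilde M$ that fixes the boundary. If $Z$ is a point, it extends to an isometry $M\to\tilde M$.
\end{theorem}

\begin{proof}
Short rays between boundary points do not meet the interfaces, so lemma~\ref{lma:chords} applies at every point of $\partial M$. The resulting maps preserve normal geodesics and hence agree on a collar. This gives an admissible map on $M_t$ for some $t<1$.

Let $t_0$ be the infimum of all such $t$. By lemma~\ref{lma:unique} the admissible maps are compatible and define one on $M_{t_0}$. By lemma~\ref{lma:step} we must have $t_0=0$. The resulting map $F\colon M\setminus Z\to\tilde M$ is injective by lemma~\ref{lma:unique}.

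Let $Z=\{o\}$. By (H1), $g$ is smooth near $o$. Since $F$ does not increase lengths, it extends continuously to $o$. We have $F(o)\notin F(M\setminus\{o\})$, because $F$ is open and injective on $M\setminus\{o\}$. The set $F(M\setminus\{o\})$ is open, and by compactness of $M$ it is also closed in the connected set $\tilde M\setminus\{F(o)\}$. Thus $F\colon M\to\tilde M$ is a homeomorphism.

A punctured neighborhood of $F(o)$ is disjoint from $\tilde\Sigma\cup\partial\tilde M$, so $F(o)$ is not in this set either. Near $o$, the map $F$ preserves distances between smooth Riemannian manifolds. It is smooth by the Myers--Steenrod theorem.
\end{proof}

\begin{corollary}
\label{cor:isotropic}
In theorem~\ref{thm:main}, suppose that $M$ and $\tilde M$ are the closure of the same smooth domain in $\R^n$, with $g=c^{-2}\der x^2$ and $\tilde g=\tilde c^{-2}\der x^2$. Then $\tilde\Sigma=\Sigma$ and $\tilde c=c$ outside $Z$.
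\end{corollary}

\begin{proof}
On each component of a layer $F$ is conformal, so it is a M\"obius map by Liouville's theorem. A M\"obius map that fixes a piece of a hypersurface pointwise and preserves its sides is the identity. Every component of a layer meets the top of that layer, so $F$ is the identity by induction from the boundary inwards.
\end{proof}

\section{A slow core}
\label{sec:slow}

If (H3) fails, rays that are almost tangent to an interface from below may never leave. The following example is of the kind known from the radial theory of low velocity zones~\cite{GM}. We include it because all level sets in it are strictly convex from both sides.

\begin{theorem}
\label{thm:slow}
In every dimension $n\geq2$ there are two nonisometric layered balls with the same lens data which both satisfy (H1) and (H2) with $Z$ a point.
\end{theorem}

\begin{proof}
The outer layer is the Euclidean shell $1\leq\abs x\leq2$. The core is a ball with polar coordinates $(u,\omega)$, $0\leq u\leq2$, and the metric
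\[
\mu(u)^2\der u^2+u^2\der\omega^2.
\]
We glue the sphere $u=2$ to the sphere $\abs x=1$ by the angular coordinate. The induced metrics differ, so the result is a layered manifold. For any smooth positive $\mu$ the spheres $u=\text{const}$ are strictly convex.

Take a nonzero $\chi\in C_c^\infty((1,4))$ and put
\[
k(\sigma)=\int_0^\infty\chi''(\sigma+s)s^{-1/2}\,\der s,
\qquad
\mu_\eps(u)=1+\eps u^2k(u^2).
\]
The function $k$ is smooth and vanishes near $4$. For small $\eps$ the metric defined by $\mu_\eps$ is positive definite. It is smooth at the center, because $(\mu_\eps^2-1)/u^2$ is a smooth function of $u^2$.

Angular momentum is conserved along rays. A ray that enters the core has angular momentum of size $p<1$. For $p>0$, its time in the core and the angle it turns through are
\[
T_\eps(p)=2\int_p^2\frac{\mu_\eps(u)\,u\,\der u}{\sqrt{u^2-p^2}},
\qquad
\Theta_\eps(p)=2\int_p^2\frac{\mu_\eps(u)\,p\,\der u}{u\sqrt{u^2-p^2}}.
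\]
We have $\Theta_\eps=-\tau_\eps'$ and $T_\eps=\tau_\eps-p\tau_\eps'$, where
\[
\tau_\eps(p)=2\int_p^2\mu_\eps(u)\sqrt{u^2-p^2}\,\frac{\der u}u.
\]
A radial ray spends the time $\tau_\eps(0)$ in the core. By Fubini's theorem,
\[
\begin{split}
\tau_\eps(p)-\tau_0(p)
&=\eps\int_{p^2}^\infty k(\sigma)\sqrt{\sigma-p^2}\,\der\sigma\\
&=\frac{\pi\eps}2\int_{p^2}^\infty\chi''(s)(s-p^2)\,\der s
=\frac{\pi\eps}2\chi(p^2).
\end{split}
\]
This vanishes for $p<1$, so the lens data does not depend on $\eps$.

The same formula shows that $k$ is not identically zero on $[0,4]$. As $\mu_\eps(0)=1$, the function $\mu_\eps$ is nonconstant for $\eps\neq0$. The radial sectional curvature $\mu_\eps'/(u\mu_\eps^3)$ is then nonzero somewhere, whereas both layers are flat for $\eps=0$.
\end{proof}

Reflections also conserve angular momentum, so reflected rays do not distinguish these two media either.

\end{document}
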